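\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\diag}{diag}

\title[Decay at infinity: a short proof]{A short proof of the optimal decay rates at infinity for Schr\"odinger equations in cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

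\begin{abstract}
Davey and Jeznach determined how fast a solution of $-\di(A\nabla u)+W\cdot\nabla u+Vu=\lambda u$ in $\T^d\times\R^m$ can decay when $|\nabla A|\lesssim|x|^{-\tau}$ and $\tau\in[0,1]$.
We give a short, self-contained proof of their lower bounds, using one Euclidean Carleman estimate and a linear recursion.
The proof needs no block structure for $A$, and it reduces the lower-order losses at $\tau=1$ to at most one logarithm.
We also shorten the construction of their sharp examples.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Landis asked how fast a nontrivial solution of $-\Delta u+Vu=0$ in $\R^n$ can decay when $V$ is bounded.
For complex $V$, Meshkov \cite{Mes92} showed that the critical rate is $\exp(-C|x|^{4/3})$.
Bourgain and Kenig \cite{BK05} localized this result: a bounded, normalized solution has size at least $\exp(-C|x_0|^{4/3}\log|x_0|)$ on the unit ball around any distant point $x_0$.
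Drifts and eigenvalues were treated by Davey \cite{Dav14}, and leading coefficients with $|\nabla A|\lesssim|x|^{-1-\eps}$ by Lin and Wang \cite{LW14}; see also \cite{Dav25}.
If $\nabla A$ is only bounded, much faster decay is possible.
Krymskii, Logunov, and Pagano \cite{KLP25} found eigenfunctions in $\T^2\times\R$ that decay doubly exponentially.

Davey and Jeznach \cite{DJ26} settled the intermediate range $|\nabla A|\lesssim|x|^{-\tau}$ and identified $\tau=1$ as the threshold for bounds of the form $\exp(-C|x|^p)$.
Their proof develops a weighted frequency function on cylinders, derives three-cylinder inequalities from it, and feeds these into an iteration governed by three auxiliary functions, which are constructed separately in five regimes.
The purpose of this note is to give a simpler proof.

\subsection{Statement of results}

Fix $d\ge0$ and $m\ge1$, and write $(\theta,x)$ for a point of $\T^d\times\R^m$, where $\T=\R/2\pi\Z$.
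Set $\K_r(x_0)=\T^d\times B_r(x_0)$.
Let $A$ be a real, symmetric, Lipschitz matrix function with $\Lambda^{-1}I\le A\le\Lambda I$ and $|\nabla A|\le L_1$.
Let $W$ and $V$ be complex-valued with $|W|\le K$ and $|V|\le M$, let $\lambda\in\C$, and put
\[
q=\begin{cases}2 & K>0,\\ 4/3 & K=0,\ M>0,\\ 1 & K=M=0,\end{cases}
\qquad\qquad \kappa=1+|\lambda|^{1/2}.
\]
In Theorems \ref{A} and \ref{C}, $u\in H^1_{\rm loc}$ is a weak solution of
\begin{equation}\label{eq}
-\di(A\nabla u)+W\cdot\nabla u+Vu=\lambda u\ \text{ in }\T^d\times\R^m,
\qquad \norm{u}_{L^2(\K_1(0))}=1 ,
\end{equation}
and $L,c_0>0$ and $R_1>1$ are given constants.

\begin{thmx}[Lower bounds under power decay of $\nabla A$]\label{A}
Let $\tau\in[0,1]$ and assume that $|\nabla A|\le L|x|^{-\tau}$ a.e.\ for $|x|>R_1$.
Assume the growth bound
\[
\log|u|\le \exp(c_0|x|^{1-\tau})+c_0\ \text{ if }\tau<1,
\qquad
\log|u|\le c_0(|x|^q+1)\ \text{ if }\tau=1 .
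\]
There is $c_*=c_*(d,m,\Lambda)>0$ such that, with $p=1+c_*L$, the following hold for all $|x_0|\ge3$.
\begin{itemize}
\item[(a)] If $\tau<1$, then $\norm{u}_{L^2(\K_1(x_0))}\ge\exp\{-\exp(C|x_0|^{1-\tau})\}$.
\item[(b)] If $\tau=1$ and $p>q$, then $\norm{u}_{L^2(\K_1(x_0))}\ge\exp\{-C|x_0|^{p}\}$.
\item[(c)] If $\tau=1$ and $p\le q$, then $\norm{u}_{L^2(\K_1(x_0))}\ge\exp\{-C|x_0|^{q}\log|x_0|\}$.
\end{itemize}
The constant $C$ depends only on $d,m,\Lambda,K,M,\lambda,L_1,L,R_1,\tau$, and $c_0$.
\end{thmx}

\begin{rmk}
This is \cite[Theorem A]{DJ26} in the precise form of \cite[Theorems 3.2 and 3.3]{DJ26}, with threshold $L_0(q)=(q-1)/c_*$.
As in that paper, the constant in $p$ depends only on $d,m,\Lambda$ and is not computed.
There, $A$ is also required to be block diagonal with respect to $(\theta,x)$, and the exponents for $\tau=1$ carry factors that are larger than $\log|x_0|$.
\end{rmk}

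The examples of \cite[Theorems B and 4.1]{DJ26} show that (a) is optimal and that $p$ must grow linearly in $L$.
We reprove them in the following form.

\begin{thmx}[Rapidly decaying solutions]\label{B}
Let $\eps\in(0,1]$.
For each of the two lines
\begin{align*}
|\nabla A|&\le C(1+|x|)^{\eps-1}, & |u|&\le\exp(-2^{|x|^{\eps}}),\\
|\nabla A|&\le C\eps^{-1}(1+|x|)^{-1}, & |u|&\le\exp(-|x|^{1/\eps}),
\end{align*}
there are smooth, real $A$, $V$, and $u\not\equiv0$ that satisfy it and solve $\di(A\nabla u)=Vu$ in $\T^2\times\R$.
Here $C$ is absolute, $V$ has compact support, and $A=\diag(A^{(1)},1)$ is symmetric with $\frac15I\le A\le5I$.
\end{thmx}

Our recursion also gives \cite[Theorems C and 3.5]{DJ26}, where the square root below is replaced by any power greater than $1/2$.

\begin{thmx}[Lower bounds under an extra logarithm of decay]\label{C}
Let $K=M=0$.
Assume that $|\nabla A|\le L/(|x|\log|x|)$ a.e.\ for $|x|>R_1$ and that $\log|u|\le c_0\kappa(|x|+1)$.
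Then there is $C=C(d,m,\Lambda,L_1,L,R_1,c_0)$ such that for all $|x_0|\ge3$,
\[
\norm{u}_{L^2(\K_1(x_0))}\ge\exp\big\{-\kappa|x_0|\,e^{C\sqrt{\log|x_0|}}\big\}.
\]
\end{thmx}

\subsection{Ideas of the proof, and outline}

Three changes account for the simplification.

First, we lift $u$ to the universal cover and use Euclidean balls.
At scale $R$, passing between balls and cylinders costs only a polynomial factor.
Therefore no inequality adapted to the cylinder is needed, and neither is the block structure.

Second, the frequency function is replaced by a Carleman estimate whose proof uses a single multiplier.

Third, we iterate on cylinders whose radius is proportional to their distance from the origin.
The iteration of \cite{DJ26} uses unit cylinders, so each step loses a factor $\log R$, and the ratio of consecutive distances has to be tuned to overcome this loss.
With our cylinders the corresponding loss is a constant.
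For $\tau=1$, if $e^{-N(s)}$ is the size of $u$ on the cylinder at distance $s$, we get
\[
N(\gamma s)\le C\gamma^{1+C_0L}\big(N(s)+(\gamma s)^q\big),
\]
and one large, fixed $\gamma$ closes the argument.
The logarithm is paid once, on returning to a unit cylinder at the end.
Part (a) needs no iteration.

Several ingredients come from earlier work.
Centering a Carleman estimate at $x_0$ is the method of \cite{BK05}, and iterating along a ray appears in \cite{Dav14,LW14}.
Lemma \ref{carleman} is a variant of the estimates of Escauriaza and Vessella \cite{EV03} and of Naki\'c, Rose, and Tautenhahn \cite{NRT15}, which also rest on Rellich's identity.
Adapting the convexity of the weight to the local size of $\nabla A$ is in the spirit of Koch and Tataru \cite{KT01}.
From \cite{DJ26} we keep the use of an extra variable to remove $\lambda$, and the observation that the cost of variable coefficients is the exponential of an integral of $|\nabla A|$.
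The mechanism behind Theorem \ref{B} is that of \cite{Mil74,KLP25,DJ26}; we only merge its stages into one formula.

Section \ref{S2} contains the local estimates, and Section \ref{S3} proves Theorems \ref{A} and \ref{C}.
Section \ref{S4} proves Theorem \ref{B} and is independent of the rest.
The only outside result that we use is interior regularity: if $A$ is Lipschitz and uniformly elliptic, $u\in H^1_{\rm loc}$, and $\di(A\nabla u)\in L^2_{\rm loc}$, then $u\in H^2_{\rm loc}$ \cite[Theorem 8.8]{GT01}.

\subsection{Notation}

The letter $C_0$ denotes constants that depend only on the dimensions and on $\Lambda$, while $C$ may also depend on the other data indicated.
Both may change from line to line.
In $\R^n$, we write $B_r=B_r(0)$, $\norm{\cdot}=\norm{\cdot}_{L^2}$, and $\norm{U}_r=\norm{U}_{L^2(B_r)}$.

\section{A Carleman estimate and a three-ball inequality}\label{S2}

In this section $n\ge2$, $y\in B_R\subset\R^n$, $r=|y|$, and $P=\di(A\nabla\,\cdot\,)$.
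The matrix $A$ is real, symmetric, and Lipschitz, with
\[
\Lambda^{-1}I\le A\le\Lambda I,\qquad A(0)=I,\qquad |\nabla A(y)|\le\eta(r)\ \text{ a.e.},
\]
where $\eta:[0,R]\to[0,\infty)$ is non-decreasing.
We set $\omega=\int_0^R\eta(r)\,dr$.

\subsection{The Carleman estimate}

\begin{lemma}[Carleman estimate]\label{carleman}
For every $\beta\ge C_0(1+R\eta(R))$, there is a positive radial weight $\Phi$ with
\begin{equation}\label{slope}
\beta/2\le -r\Phi'/\Phi\le C_0e^{C_0\omega}\beta
\end{equation}
such that every $w\in H^2$ with compact support in $B_R\setminus\{0\}$ satisfies
\begin{equation}\label{carl}
\beta^{1/2}R^{-1}\norm{\Phi\nabla w}+\beta^{3/2}R^{-2}\norm{\Phi w}\le C_0\norm{\Phi Pw}.
\end{equation}
\end{lemma}

\begin{proof}
We may take $w$ real.
Implicit constants in $O(\cdot)$ depend only on $n$ and $\Lambda$.

\smallskip\noindent\textbf{Step 1: The weight.}
For a small $\eps=\eps(n,\Lambda)\in(0,\frac12)$ to be fixed below, let
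\[
k=\frac{r\eta}{\eps}+\frac rR,\qquad
h=\beta\exp\int_r^R k(t)\frac{dt}t,\qquad
\phi=\int_r^R h(t)\frac{dt}t,\qquad
\Phi=\frac{r^{2-n/2}e^{\phi}}h .
\]
Then $rh'=-kh$, $r\phi'=-h$, and $\beta\le h\le e^{1+\omega/\eps}\beta$.
By the definition of $k$ and the lower bound on $\beta$,
\begin{equation}\label{small}
r\eta\le\eps k,\qquad k+n\le\eps h .
\end{equation}
Hence $-r\Phi'/\Phi=h-k+\frac n2-2$ lies in $[h/2,2h]$, which gives \eqref{slope}.

\smallskip\noindent\textbf{Step 2: Conjugation.}
Let $\mu=Ay\cdot y/r^2\in[\Lambda^{-1},\Lambda]$.
Since $A(0)=I$ and $\eta$ is non-decreasing, each of $A-I$, $D(Ay)-I$, $\mu-1$, and $r\nabla\mu$ is $O(r\eta)$, and so is $O(\eps k)$.
For a radial function $F$, it follows that
\begin{equation}\label{div}
\di(FAy)=\mu\,(rF'+nF)+O(\eps k|F|).
\end{equation}
Put $v=e^\phi w$ and $Yv=Ay\cdot\nabla v$.
We have $e^\phi Pw=Pv-2A\nabla\phi\cdot\nabla v+(A\nabla\phi\cdot\nabla\phi-P\phi)v$ and $\nabla\phi=-hy/r^2$.
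Thus \eqref{div} with $F=h/r^2$ gives
\begin{equation}\label{conj}
r^2e^\phi Pw=r^2Pv+2h\,Yv+\mu h(h+n-2)v+O(kh|v|).
\end{equation}

\smallskip\noindent\textbf{Step 3: The multiplier.}
We multiply \eqref{conj} by $r^{-n}h^{-1}Yv$ and integrate, measuring errors against
\[
\mathcal E=\int r^{-n}\Big[\frac kh\big(r^2|\nabla v|^2+h^2v^2\big)+(Yv)^2\Big].
\]
For the first term, let $G=r^{2-n}/h$ and $X=GAy$, so that $rG'=(2-n+k)G$.
Two integrations by parts give Rellich's identity
\[
\int Pv\;X\cdot\nabla v=\int\tfrac12(\di X)A\nabla v\cdot\nabla v-a_{ij}\,\partial_jv\,\partial_iX_l\,\partial_lv+\tfrac12X_l\,\partial_la_{ij}\,\partial_iv\,\partial_jv .
\]
By Step 2, the three terms in the integrand on the right are, up to $O(\eps kG|\nabla v|^2)$,
\[
\Big(1+\frac{\mu k}2\Big)G\,A\nabla v\cdot\nabla v,\qquad
-G\,A\nabla v\cdot\nabla v+\frac{n-2-k}{h}\,r^{-n}(Yv)^2,\qquad 0 .
\]
Using \eqref{small}, we see that the first term of \eqref{conj} contributes
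\[
\int r^{-n}\frac{k}{2h}\,\mu r^2A\nabla v\cdot\nabla v+O(\eps\mathcal E).
\]
The second term contributes $2\int r^{-n}(Yv)^2$.
For the third, we use \eqref{div} with $F=r^{-n}(h+n-2)$, for which $rF'+nF=-r^{-n}kh$, and obtain
\[
\int\mu F\,v\,Yv=-\frac12\int\di(\mu FAy)\,v^2=\frac12\int r^{-n}\mu^2kh\,v^2+O(\eps\mathcal E).
\]
The last term contributes $O(\int r^{-n}k|v||Yv|)=O(\sqrt\eps\,\mathcal E)$, because $k^2\le\eps kh$.

The three main contributions add up to at least $\mathcal E/(2\Lambda^2)$.
Fixing $\eps$ small enough, we conclude that
\[
\frac{\mathcal E}{4\Lambda^2}\le\int r^{-n/2}\,Yv\;\Phi Pw\le\mathcal E^{1/2}\norm{\Phi Pw}.
\]
Finally, $re^\phi|\nabla w|\le r|\nabla v|+h|v|$, so
\[
3\mathcal E\ge\int\Phi^2\big(kh\,r^{-2}|\nabla w|^2+kh^3r^{-4}w^2\big).
\]
Since $k\ge r/R$, $h\ge\beta$, and $r\le R$, this proves \eqref{carl}.
\end{proof}

\subsection{The three-ball inequality}

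We state the inequality in the form in which it is used.

\begin{prop}[Three-ball inequality]\label{three}
Let $U\in H^2(B_R)$ satisfy $|PU|\le K|\nabla U|+M|U|$, and let $1\le r_1\le r_2\le R-4$.
There is $C=C(n,\Lambda,K,M,\eta(R))$ such that if
\[
a\ge CR^q,\qquad \norm{U}_{r_2}\ge e^{-a},\qquad \norm{U}_R\le e^a,
\]
then
\[
\log\frac1{\norm{U}_{r_1}}\le C_0e^{C_0\omega}\,\frac{R}{R-r_2}\,\log\Big(\frac{4R}{r_1}\Big)\,a .
\]
\end{prop}

\begin{proof}
Take $\beta=16aR/(R-r_2)\ge CR^q$.
By the definition of $q$, for large $C$ this $\beta$ is admissible in Lemma \ref{carleman}, and
\begin{equation}\label{absorb}
\beta^{1/2}R^{-1}\ge2C_0K,\qquad\beta^{3/2}R^{-2}\ge2C_0M .
\end{equation}
Let $\chi$ be a cutoff that equals $1$ for $r_1/2\le r\le R-2$, is supported in $r_1/4\le r\le R-1$, and has $\norm{\chi}_{C^2}\le C_0$.
For $w=\chi U$,
\[
|Pw|\le K|\nabla w|+M|w|+C(|U|+|\nabla U|)\mathbf 1_{\operatorname{supp}\nabla\chi}.
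\]
Insert this into \eqref{carl} and absorb the first two terms by \eqref{absorb}.
For the last term, we use Caccioppoli's inequality $\norm{\nabla U}_{\rho-1/2}\le C\norm{U}_\rho$ with $\rho=r_1$ and $\rho=R$; it follows by testing $PU$ against $\zeta^2\overline U$ for a cutoff $\zeta$.
Since $\Phi$ is decreasing, we obtain
\[
\norm{U}_{r_2}\le\norm{U}_{r_1}+CR^2\Big[\frac{\Phi(r_1/4)}{\Phi(r_2)}\norm{U}_{r_1}+\frac{\Phi(R-2)}{\Phi(r_2)}\norm{U}_R\Big].
\]
By \eqref{slope}, the first quotient is at most $Q:=(4R/r_1)^{C_0e^{C_0\omega}\beta}$, and the second is at most $\exp\{-\beta(R-2-r_2)/(2R)\}\le e^{-4a}$.
As $a$ is large compared with $R$, we have $CR^2\le e^a$, and therefore
\[
e^{-a}\le2e^aQ\norm{U}_{r_1}+e^{-2a}.
\]
Thus $\norm{U}_{r_1}\ge e^{-2a}/(4Q)$, which is the claim.
\end{proof}

\section{Lower bounds at infinity}\label{S3}

Let $u$ satisfy \eqref{eq}.
Suppose that
\[
|\nabla A(\theta,x)|\le f(|x|),\qquad \log|u(\theta,x)|\le g(|x|),
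\]
where $f,g:[0,\infty)\to[0,\infty)$, $f$ is non-increasing, and $g$ is non-decreasing.
Fix a unit vector $\nu\in\R^m$; no constant will depend on it.
With $\delta=1/(4\Lambda)$, define
\[
N(s,\rho)=\log^+\frac1{\norm{u}_{L^2(\K_\rho(s\nu))}},\qquad N(s)=N(s,1+\delta s).
\]
The normalization gives $N(0)=0$, and our goal is an upper bound for $N(R,1)$.

\subsection{The propagation step}

\begin{prop}[Propagation along a ray]\label{step}
Let $R\ge1$, $0\le s\le R$, and $1\le\rho\le1+\delta R$.
Then
\begin{equation}\label{main}
N(R,\rho)\le C\,\frac R{1+s}\,\exp\Big(C_0\int_{\delta s}^Rf\Big)\log\Big(\frac{4R}\rho\Big)\big(N(s)+E(R)\big),
\end{equation}
where $E(R)=g(C_0R)+\kappa R^q$ and $C=C(d,m,\Lambda,K,M,f(0))$.
\end{prop}

\begin{proof}
\textbf{Step 1: Lifting.}
Regard $u$ and $A$ as periodic in $\theta\in\R^d$, and add a variable $z\in\R$.
On $\R^n$, $n=1+d+m$, put
\[
U(z,\theta,x)=e^{\sqrt\lambda z}u(\theta,x),\qquad\mathcal A=\diag(1,A),
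\]
with either choice of square root.
Then $U\in H^2_{\rm loc}$ and $|\di(\mathcal A\nabla U)|\le K|\nabla U|+M|U|$.
Let $\mathcal A_0=\mathcal A(0,0,R\nu)$, and define
\[
Ty=(0,0,R\nu)+\Lambda^{-1/2}\mathcal A_0^{1/2}y,\qquad
\tilde U=U\circ T,\qquad
\tilde A=\mathcal A_0^{-1/2}(\mathcal A\circ T)\mathcal A_0^{-1/2}.
\]
We have
\begin{equation}\label{bilip}
\Lambda^{-1}|y-y'|\le|Ty-Ty'|\le|y-y'| .
\end{equation}
Moreover, $\tilde A(0)=I$, $\tilde A$ has ellipticity constant $\Lambda^2$, and
\[
|\di(\tilde A\nabla\tilde U)|=\Lambda^{-1}|\di(\mathcal A\nabla U)|\circ T\le K|\nabla\tilde U|+M|\tilde U| .
\]

\smallskip\noindent\textbf{Step 2: The radii.}
Let $y_*$ be the point of the affine subspace $T^{-1}\{x=0\}$ nearest to $0$, and let $\ell=|y_*|$.
By \eqref{bilip}, $R\le\ell\le\Lambda R$, and the $x$-component of $Ty$ has length at least $(\ell-|y|)/\Lambda$.
Hence
\[
|\nabla\tilde A(y)|\le\eta(|y|),\qquad\eta(r):=C_0f\big((\ell-r)_+/\Lambda\big),
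\]
and $\eta$ is non-decreasing.
With $b=\Lambda(2\pi d+2)$, choose
\[
r_1=\rho,\qquad r_2=\Big(1-\frac sR\Big)\ell+\frac s4+b,\qquad r_3=r_2+\frac s4+4 .
\]
Since $\ell\ge R$, we have $r_2\ge R/4+2\ge r_1$ and $r_3\le\ell-s/2+b+4\le C_0R$.
Substituting $t=(\ell-r)/\Lambda$ gives
\begin{equation}\label{omega}
\omega=\int_0^{r_3}\eta\le C_0\int_{\delta s-b-4}^{R}f(t_+)\,dt\le C_0\int_{\delta s}^Rf+C .
\end{equation}

\smallskip\noindent\textbf{Step 3: From balls to cylinders.}
Write $E=E(R)$.
On $T(B_{r_3})$ we have $|z|,|x|\le C_0R$, so the factor $|e^{\sqrt\lambda z}|$ lies between $e^{-CE}$ and $e^{CE}$.
We claim that
\[
\norm{\tilde U}_{r_3}\le e^{CE},\qquad
\norm{\tilde U}_{r_2}\ge e^{-N(s)-CE},\qquad
\norm{\tilde U}_{r_1}\le e^{CE}\norm{u}_{L^2(\K_\rho(R\nu))}.
\]
The first bound follows from $|u|\le e^{g(|x|)}$.
For the second, the point $T((1-s/R)y_*)$ has $x$-component $s\nu$, and by \eqref{bilip}, $T(B_{r_2})$ contains the ball of radius $\delta s+2\pi d+2$ around this point.
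That ball contains the product of a unit interval in $z$, a period cube in $\theta$, and $B_{1+\delta s}(s\nu)$.
For the third, $T(B_\rho)$ lies in the ball of radius $\rho$ around $(0,0,R\nu)$, which meets at most $C\rho^d$ period cubes in $\theta$.

We may assume that $N(s)<\infty$.
Apply Proposition \ref{three} to $\tilde U$ in $B_{r_3}$ with $a=N(s)+CE$ and $C$ large.
Since $r_3/(r_3-r_2)\le CR/(1+s)$ and $4R/\rho\ge2$, the conclusion of that proposition and \eqref{omega} give \eqref{main}.
\end{proof}

From now on, $C_0$ is the constant in \eqref{main}.

\subsection{Power decay of the gradient}

\begin{proof}[Proof of Theorem \ref{A}]
Take $f(t)=L_1$ for $t\le R_1$ and $f(t)=\min\{L_1,Lt^{-\tau}\}$ for $t>R_1$.
Let $g$ be the assumed growth bound, and let $\nu=x_0/|x_0|$.

If $\tau<1$, then $\int_0^Rf\le CR^{1-\tau}$ and $E(R)\le\exp(CR^{1-\tau})$ for $R\ge1$.
So \eqref{main} with $s=0$ and $\rho=1$ gives $N(R,1)\le\exp(CR^{1-\tau})$, which is (a).

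Now let $\tau=1$.
Then $E(R)\le CR^q$, and $\int_{\delta s}^{\gamma s}f\le L\log\gamma+C$ for all $s,\gamma\ge1$.
Taking $R=\gamma s$ and $\rho=1+\delta R$ in \eqref{main}, we get
\[
N(\gamma s)\le C_1\gamma^{1+C_0L}\big(N(s)+(\gamma s)^q\big),
\]
where $C_1$ is independent of $s$ and $\gamma$.
Put $\sigma=\max\{q,1+2C_0L\}$, and fix $\gamma\ge2$ so large that $C_1\gamma^{-C_0L}\le\frac12$.
Then
\[
\frac{N(\gamma s)}{(\gamma s)^\sigma}\le\frac12\,\frac{N(s)}{s^\sigma}+C\qquad\text{for all }s\ge1 .
\]
By \eqref{main} with $s=0$, we also have $N\le C$ on $[1,\gamma]$.
Induction gives $N(R)\le CR^\sigma$ for all $R\ge1$.
A last use of \eqref{main}, with $s=R\ge3$ and $\rho=1$, yields
\[
N(R,1)\le CR^\sigma\log R .
\]
Set $c_*=3C_0$.
If $p>q$, then $\sigma<p$ and (b) follows.
If $p\le q$, then $\sigma=q$ and (c) follows.
\end{proof}

\subsection{An extra logarithm of decay}

\begin{proof}[Proof of Theorem \ref{C}]
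Take $f$ as above, with $L/(t\log t)$ in place of $Lt^{-\tau}$.
For $s\ge1$, we have
\[
\int_{\delta s}^{s^2}f\le C,\qquad \exp\Big(C_0\int_0^sf\Big)\le Cs,\qquad E(s)\le C\kappa s,
\]
with $C$ independent of $\lambda$.
For $R=|x_0|$, let $k=\lceil\sqrt{\log R}\,\rceil$, $\gamma=R^{1/k}\le e^{\sqrt{\log R}}$, and $a_j=N(\gamma^j)/\gamma^j$.
Using \eqref{main} with $s=0$, and then with $s=\gamma^j$ for $j\ge1$, gives
\[
a_1\le C\kappa\gamma^2,\qquad a_{j+1}\le C(a_j+\kappa\gamma).
\]
Hence $N(R)=Ra_k\le(2C)^k\kappa\gamma^2R$.
By \eqref{main} with $s=R$ and $\rho=1$, we conclude that $N(R,1)\le\kappa Re^{C\sqrt{\log R}}$.
\end{proof}

\section{Rapidly decaying examples}\label{S4}

We use one algebraic identity, a rescaled form of the computation in Step 2 of \cite[Lemma 4.3]{DJ26}.
For $\alpha,\beta,c\in\R$, let
\[
B(\alpha,\beta,c)=\begin{pmatrix}\cos\alpha\cos\beta-2c\sin^2\beta&2\sin\alpha\sin\beta\\2\sin\alpha\sin\beta&0\end{pmatrix}.
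\]
Then $B\nabla_{\alpha,\beta}(\cos\alpha+c\cos\beta)=-(\sin\alpha\cos\alpha\cos\beta,\ 2\sin^2\alpha\sin\beta)$, and so
\begin{equation}\label{Bid}
\di_{\alpha,\beta}\big(B\nabla_{\alpha,\beta}(\cos\alpha+c\cos\beta)\big)=-\cos\beta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}]
We first work on $x\ge0$; implicit constants are absolute.
Fix a smooth, non-decreasing $\zeta$ with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$.
For the two lines of the theorem, respectively, set
\[
t=\zeta x^\eps,\quad b=(1+x)^{\eps-1};\qquad\qquad t=\eps^{-1}\zeta\log_2x,\quad b=\eps^{-1}(1+x)^{-1}.
\]
In both cases $|t'|+|t''|+|t'''|=O(b)$.
Let $k\ge2^{1/\eps}$ be a large integer, $\xi=k2^t\ge b$, and $\phi(x)=\int_0^x\xi$.

\smallskip\noindent\textbf{Step 1: The solution.}
Let $(\theta_0,\theta_1)$ be the coordinates on $\T^2$, with indices read modulo $2$, and let $\alpha_j=2^jk\theta_j$.
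Choose a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and is supported in $[-\frac34,\frac34]$.
Choose a smooth, $2$-periodic $\psi:\R\to[-1,1]$ that is the identity on $[-\frac34,\frac34]$.
With $\chi_j(x)=\chi(t(x)-j)$, define
\[
u=e^{-\phi}\sum_{j\ge0}\chi_j\cos\alpha_j,\qquad
D=\diag(a_0,a_1,1),\qquad a_i=4^{\psi(t-i)}\Big(1-\frac{\xi'}{\xi^2}\Big).
\]
If $j\equiv i$, then $a_i(2^jk)^2=\xi^2-\xi'$ on the support of $\chi_j$.
Since $(e^{-\phi})''=(\xi^2-\xi')e^{-\phi}$, we get
\[
\di(D\nabla u)=e^{-\phi}\sum_{j\ge0}E_j\cos\alpha_j,\qquad E_j=\chi_j''-2\xi\chi_j' .
\]

\smallskip\noindent\textbf{Step 2: The correction.}
The function $E_j$ vanishes unless $\frac12<|t-j|<\frac34$, and these regions are disjoint for different $j$.
In such a region, $u=e^{-\phi}(\cos\alpha_l+\chi_j\cos\alpha_j)$, where $l=j\pm1$ is the integer nearest to $t$.
There we add to the torus block of $D$, written in the coordinates $(\theta_l,\theta_j)$, the matrix
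\[
E_j\,J^{-1}B(\alpha_l,\alpha_j,\chi_j)J^{-1},\qquad J=\diag(2^lk,2^jk).
\]
The resulting matrix $A$ is smooth, and $\di(A\nabla u)=0$ by \eqref{Bid}.
The diagonal entries of $J$ are comparable to $\xi$, while $E_j=O(\xi b)$ and $E_j'=O(\xi^2b)$.
So the correction is $O(b/\xi)$ and its gradient is $O(b)$.
Likewise, $a_i=4^{\psi(t-i)}+O(b/\xi)$ and $a_i'=O(b)$.
Thus $|\nabla A|=O(b)$, and $\frac15I\le A\le5I$ once $k$ is large.

\smallskip\noindent\textbf{Step 3: Reflection and decay.}
For $0\le x\le1$, the matrix $A$ is constant and diagonal, $a_0=1$, and $u=e^{-kx}\cos k\theta_0$.
Extend $A$, $u$, and $\phi$ evenly in $x$.
On $[-1,1]$, replace $\phi$ in the formula for $u$ by a smooth function that equals $k|x|$ near $x=\pm1$.
Then $\di(A\nabla u)=Vu$, where $V=(\phi')^2-\phi''-k^2$ on $[-1,1]$ and $V=0$ elsewhere.

Finally, $|u|\le2e^{-\phi}$, and $\phi(x)\ge k2^{t(|x|-1)}$ for $|x|\ge3$.
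The last quantity is at least $2^{|x|^\eps}$ in the first case and at least $|x|^{1/\eps}$ in the second.
Multiplying $u$ by a small constant completes the proof.
\end{proof}

\end{document}
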